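\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{HEAT DIFFUSION, MSW AND A GENERAL BOUND ON SOLAR DENSITY NOISE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations show that certain long helioseismic waves leave the MSW spectrum
unchanged. Short-scale fluctuations, which are far more effective, have so far
been limited through fits of noise models to neutrino data. We prove two
inequalities for the two-flavor jump probability that hold for any correlation
length, amplitude and statistics, parametric resonance included. One applies at
each energy and the other is a sum rule over energies. Both are controlled by
the mean square density gradient, and neither can be improved by more than a
factor of two in general. The same gradient sets the rate at which radiative
diffusion turns a wave into heat. For a standard exponential solar profile we
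find that propagation effects cannot shift the survival probability by $0.01$ at
any energy up to 15~MeV unless the waves dissipate about
$5\times10^{-3}L_\odot/M_\odot$ per unit mass. This is over a million times the
dissipation of the strongest $g$-modes considered before. Even at
$L_\odot/M_\odot$ the mean shift below 5~MeV stays under $0.004$.
\end{abstract}

\section{Introduction}

Solar neutrino data are interpreted through the MSW effect~\cite{msw} in a smooth
sun. This is safe only if density fluctuations do not disturb the flavor
evolution, and helioseismic inversions do not resolve the scales of order 100~km
to which neutrinos are most sensitive.

Bamert, Burgess and Michaud~\cite{talk,bbm} evolved neutrinos numerically through
the strongest plausible seismic waves and saw no measurable change. Those waves
are harmless largely because they are much longer than the oscillation length.
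Short waves were left open, and magneto-gravity resonances were later proposed as
a source of just the dangerous scale~\cite{probe,mg}. Percent-level noise in the
solar core is still a target of phenomenological studies~\cite{sss,sda}.

Here we replace the mode-by-mode calculation by a bound that covers all
wavelengths at once. A fluctuation can move a neutrino between matter eigenstates
only through its density gradient, while the accompanying temperature gradient
conducts heat and dissipates energy. The effect on neutrinos is therefore limited
by the power available to maintain the fluctuation. Bahcall and Kumar~\cite{bk}
used energy and dissipation requirements to argue against $g$-modes that would
alter neutrino \emph{production}. We know of no earlier bound of this kind on
flavor \emph{propagation}.

Section 2 fixes the notation and reviews the existing methods. Section 3 proves
the inequalities, and section 4 relates them to heat diffusion in the sun.
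Section 5 gives the resulting limits on the neutrino spectrum.

\section{Where Things Stand}

Let $x$ be the distance along the neutrino path, with a prime denoting $d/dx$. We
write $\Delta=\delta m^2/2E$, $V=\sqrt2G_Fn_e$, $c=\cos2\theta_V$ and
$s=\sin2\theta_V$, with $0<\theta_V<\pi/4$. The level splitting and mixing angle
in matter are given by
\begin{equation}
k^2=(\Delta-cV)^2+s^2V^2,\qquad
\cos2\theta_m=\frac{c\Delta-V}{k},\qquad \sin2\theta_m=\frac{s\Delta}{k}.
\label{eqk}
\end{equation}
The amplitudes of the two matter eigenstates obey
\begin{equation}
\psi_1'=\frac{ik}{2}\psi_1-\kappa\psi_2,\qquad
\psi_2'=-\frac{ik}{2}\psi_2+\kappa\psi_1,\qquad
\kappa\equiv\theta_m'=\frac{s\Delta V'}{2k^2}.
\label{eqevol}
\end{equation}
The jump probability $P_J(x_0)$ is the probability that one eigenstate at $x_0$
leaves the sun as the other. If it is neglected, and production points are
distributed along the path with normalized density $f(x)$, Parke's
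formula~\cite{parke} gives the survival probability
\begin{equation}
P_{\rm ad}=\frac12+\frac c2\int f\cos2\theta_m\,dx .
\label{eqad}
\end{equation}
We describe fluctuations by $V=V_0e^{\epsilon}$ with $\langle\epsilon\rangle=0$,
where $\langle\dots\rangle$ is the time or ensemble average. The standard
prediction $P_{\rm MSW}$ is Eq.~(\ref{eqad}) evaluated on $V_0$.

Two methods have mainly been used to go further. The master
equation~\cite{master} treats $\epsilon$ as white noise,
$\langle\epsilon(x)\epsilon(x')\rangle=2\xi^2L_0\,\delta(x-x')$, with amplitude
$\xi$ and correlation length $L_0$. It fails once $L_0$ approaches the
oscillation length, which is where the effect is largest~\cite{bbm}. Direct
simulation~\cite{talk,bbm,sda} has no such restriction, but it applies only to the
profiles simulated. Neither method excludes a wave train that stays in parametric
resonance~\cite{param} with the neutrino.

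Fits to solar and KamLAND data allow $\xi$ up to a few percent at
$L_0\approx100$~km~\cite{probe,corner}. The latest projection, which includes JUNO
and DUNE, reaches $\xi=0.031$ at $L_0=1$~km, that is
$\xi^2L_0\approx1$~m~\cite{sss}. The effect of $g$-modes on the emitted flux, a
separate question, has recently been studied in Ref.~\cite{hatta}.

\section{Dealing With Arbitrary Density Profiles}

In this section we consider a single profile and make no expansion in $\epsilon$.
We assume that $V$ is positive, bounded and absolutely continuous, that it
vanishes at infinity, and that $V'$ is integrable and square integrable. We set
$u=\ln V$ and $u_0=\ln V_0$, and take $u_0'$ bounded and absolutely continuous.
The source $f$ is absolutely continuous and vanishes far from the centre.

The response of the mixing angle to the density is
\begin{equation}
\alpha\equiv\frac{\partial\theta_m}{\partial u}=\frac{s\Delta V}{2k^2}
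=\frac{s}{4\,[\cosh\ln(V/\Delta)-c]}\le\alpha_{\max}=\frac{\cot\theta_V}{4}.
\label{eqalpha}
\end{equation}
The maximum of $|\sinh v|/(\cosh v-c)$ is $1/s$, so
$|\partial_u\ln\alpha|\le1/s$. Since $\partial_u\ln k^2=1-\partial_u\ln\alpha$, we
have
\begin{equation}
|\partial_u\ln k^2|\le1+\frac1s,\qquad
\Big|\partial_u\ln\frac\alpha k\Big|\le\frac2s,\qquad k\ge s\Delta ,
\label{eqlog}
\end{equation}
where the last inequality follows from Eq.~(\ref{eqk}).

\medskip\noindent\emph{From jumps to the survival probability.}
The exact survival probability $P_e$ at the earth, with the mass eigenstates
arriving incoherently, satisfies
\begin{equation}
|P_e-P_{\rm ad}|\le c\int\left[f\,|\cos2\theta_m|\,P_J
+\Big|\Big(\frac{f\sin2\theta_m}{k}\Big)'\Big|\sqrt{P_J(1-P_J)}\right]dx .
\label{eqparke}
\end{equation}
To see this, take the solution of Eq.~(\ref{eqevol}) that exits as pure $\nu_1$.
Its Bloch vector, $n_1+in_2=2\psi_1^*\psi_2$ and $n_3=|\psi_1|^2-|\psi_2|^2$,
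obeys
\begin{equation}
{\bf n}'={\bf\Omega}\times{\bf n},\qquad{\bf\Omega}=(0,2\kappa,-k),\qquad
{\bf n}(\infty)=(0,0,1).
\label{eqbloch}
\end{equation}
By unitarity $n_3=1-2P_J$, and so $|n_2|\le2\sqrt{P_J(1-P_J)}$. A $\nu_e$ born at
$x$ exits as $\nu_1$ with probability $|\cos\theta_m\psi_1+\sin\theta_m\psi_2|^2$,
which gives
\[
P_e=\frac12+\frac c2\int f\,(n_3\cos2\theta_m+n_1\sin2\theta_m)\,dx .
\]
The second component of Eq.~(\ref{eqbloch}) reads $n_1=-n_2'/k$. Inserting this
and integrating by parts yields Eq.~(\ref{eqparke}).

It remains to compare $P_{\rm ad}$ with $P_{\rm MSW}$. The derivative
$\partial_u\cos2\theta_m=-2\alpha\sin2\theta_m$ is proportional to $\alpha/k$, so
Eq.~(\ref{eqlog}) gives $|\partial_u^2\cos2\theta_m|\le4\alpha_{\max}/s$. For a
fixed source, Taylor's theorem and $\langle\epsilon\rangle=0$ then imply
\begin{equation}
|\langle P_{\rm ad}\rangle-P_{\rm MSW}|\le\frac{c\,\alpha_{\max}}{s}\,
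\epsilon_f^2,\qquad \epsilon_f^2\equiv\int f\langle\epsilon^2\rangle\,dx .
\label{eqlocal}
\end{equation}
This term only reflects the density at the production point and is never
resonantly enhanced.

\medskip\noindent\emph{A bound at each energy.}
A jump amplitude cannot exceed the angle $\int|\kappa|dx$ swept out by the
eigenstates~\cite{geom}. That statement alone is useless in the sun, where the
smooth background sweeps out an angle of order one. We remove the background by
using a superadiabatic axis~\cite{berry} adapted to $V_0$, with the result
\begin{equation}
\arcsin\sqrt{P_J(x_0)}\le S+B,
\label{eqmono}
\end{equation}
where
\begin{align*}
S&=\int_{x_0}^\infty\alpha\Big(1+\frac{2|u_0'|}{sk}\Big)|\epsilon'|\,dx,\\
B&=\frac{\alpha|u_0'|}{k}\bigg|_{x_0}
+\int_{x_0}^\infty\frac\alpha k\Big(|u_0''|+\frac2s\,u_0'^2\Big)dx .
\end{align*}
Here $\alpha$ and $k$ are evaluated on the actual profile $V$.

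For the proof let ${\bf m}$ be the unit vector along $(0,-2\alpha u_0',k)$. It is
tilted from the third axis by an angle $\beta$ with $\tan\beta=2\alpha u_0'/k$.
Because $\kappa=\alpha(u_0'+\epsilon')$, the vector ${\bf\Omega}$ is a multiple of
${\bf m}$ plus $(0,2\alpha\epsilon',0)$. Rotation about ${\bf m}$ does not change
the angle $\gamma$ between ${\bf n}$ and ${\bf m}$. Hence
$|\gamma'|\le2\alpha|\epsilon'|+|\beta'|$ almost everywhere, and $\gamma(\infty)=0$.
The angle between ${\bf n}$ and the third axis is $2\arcsin\sqrt{P_J}$, and it is
at most $|\beta|+\gamma$. Finally $|\beta|\le|\tan\beta|$, and by
Eq.~(\ref{eqlog})
\[
|\beta'|\le|(\tan\beta)'|\le\frac{2\alpha}{k}
\Big[|u_0''|+\frac2s|u_0'|\big(|u_0'|+|\epsilon'|\big)\Big].
\]
Integrating from $x_0$ to infinity gives Eq.~(\ref{eqmono}).

\medskip\noindent\emph{A sum rule over energies.}
A wave can be tuned to resonate with one neutrino energy, but not with all of
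them. The precise statement is that, for any $\Delta_*>c\sup V$,
\begin{equation}
\int_{\Delta_*}^\infty(\Delta-\Delta_*)\ln\frac1{1-P_J}\,d\Delta
\;\le\;\int_{x_0}^\infty J(V)\,V'^2\,dx,
\label{eqsum}
\end{equation}
where
\begin{equation}
J(V)=\frac{\pi s^2}{16}\,\frac{k_*^2+\Delta_*^2}{k_*\,(\Delta_*-cV)^2}
\label{eqJ}
\end{equation}
and $k_*$ is the splitting at $\Delta=\Delta_*$. The right side is quadratic in
the gradient however large the gradient is, so it can be averaged over any
ensemble of profiles. Equation~(\ref{eqsum}) is related to the trace formulas of
Zakharov and Shabat~\cite{zs}, and the idea of using such formulas as inequalities
is familiar from spectral theory~\cite{dk}. Those formulas do not by themselves
refer to jumps between the local eigenstates of a varying medium, so we give a
direct proof in three steps.

The first step is to continue $\Delta$ to complex values $z$ in the quadrant
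${\rm Re}\,z\ge\Delta_*$, $y\equiv{\rm Im}\,z\ge0$. Put $D={\rm Re}\,z-cV$, which is
bounded below by a positive constant. Then $k^2=(D+iy)^2+s^2V^2$ never lies on
the negative real axis or at zero, so the root with ${\rm Re}\,k>0$ is analytic.
From ${\rm Im}\,k^2=2Dy$ and $2({\rm Re}\,k)^2=|k^2|+{\rm Re}\,k^2$ we get
\begin{equation}
{\rm Im}\,k=\frac{Dy}{{\rm Re}\,k}\ge0,\qquad
{\rm Re}\,k\le\sqrt{D^2+s^2V^2}.
\label{eqimk}
\end{equation}
Define $(a,b)=(\psi_2,\psi_1)\exp(\frac i2\int_{x_0}^xk\,dx)$ for the solution that
starts as $\nu_2$. Then
\begin{equation}
a'=\kappa b,\qquad b'=ikb-\kappa a,\qquad a(x_0)=1,\quad b(x_0)=0 .
\label{eqab}
\end{equation}
For $y>0$ it follows that
\[
(|a|^2+|b|^2)'=-4\,{\rm Im}\,\kappa\;{\rm Im}(a^*b)-2\,{\rm Im}\,k\,|b|^2
\le\frac{2({\rm Im}\,\kappa)^2}{{\rm Im}\,k}\,|a|^2 ,
\]
where we have maximized over $|b|$. Now
${\rm Im}(z/k^2)=y(V^2-|z|^2)/|k|^4$. Gronwall's inequality and
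Eq.~(\ref{eqimk}) therefore give, at every $x$,
\begin{equation}
\ln(|a|^2+|b|^2)\le{\cal M}(z)\equiv\int_{x_0}^\infty
\frac{s^2V'^2}{2D}\,\frac{y\,(|z|^2-V^2)^2\,{\rm Re}\,k}{|k|^8}\,dx .
\label{eqM}
\end{equation}
The coefficient of $V'^2$ is continuous in $z$ and $V$ and is uniformly
$O(|z|^{-3})$ at large $z$. So ${\cal M}$ is bounded on the quadrant. Also $|\kappa|$
is at most a constant times $|V'|$, so $a$ converges uniformly in $z$ as
$x\to\infty$. Its limit $F(z)$ is thus bounded, analytic inside the quadrant and
continuous up to the boundary. On the real axis $|F|^2=1-P_J$.

The second step is to compare the two edges of the quadrant. On the diagonal
$z=\Delta_*+te^{i\pi/4}$, Eq.~(\ref{eqimk}) shows that
$\Gamma\equiv\inf_x{\rm Im}\,k$ is at least a constant times $t$, while
$\int|\kappa|^2dx=O(t^{-2})$. Equation~(\ref{eqab}) gives
\[
|b(x)|\le\sup|a|\int_{x_0}^xe^{-\Gamma(x-x')}|\kappa(x')|\,dx' ,
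\]
and Young's convolution inequality then yields
\begin{equation}
|F-1|\le\int|\kappa b|\,dx\le\frac{\sup|a|}{\Gamma}\int|\kappa|^2dx=O(t^{-3}).
\label{eqdiag}
\end{equation}
The map $\omega=(z-\Delta_*)^2$ sends the quadrant to the upper half plane and the
diagonal to $\omega=it^2$. For a bounded analytic function on the half plane,
$\ln|F|$ is at most the Poisson integral of its boundary values~\cite{garnett}.
Hence
\[
\pi t^2\ln|F|^2\Big|_{\omega=it^2}\le
\int_{-\infty}^\infty\frac{t^4}{\omega^2+t^4}\,\ln|F|^2\,d\omega .
\]
By Eq.~(\ref{eqdiag}) the left side tends to zero as $t\to\infty$. On the right,
$\ln|F|^2=\ln(1-P_J)\le0$ for $\omega>0$, while $\ln|F|^2\le{\cal M}$ for
$\omega<0$. Monotone convergence on each half line gives
\begin{equation}
\int_{\Delta_*}^\infty(\Delta-\Delta_*)\ln\frac1{1-P_J}\,d\Delta
\le\int_0^\infty y\,{\cal M}(\Delta_*+iy)\,dy .
\label{eqcarl}
\end{equation}

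The third step is to do the $y$ integral. On the vertical edge $D=\Delta_*-cV$,
${\rm Re}\,k\le k_*$ and $|z|^2-V^2=y^2+A$, with $A=\Delta_*^2-V^2$. Moreover
\[
|k|^4=Q\equiv y^4+2Gy^2+C^2,\qquad G=D^2-s^2V^2,\qquad C=k_*^2 .
\]
We start from the elementary integral
\[
\int_0^\infty\frac{y^2dy}{Q}=\frac{\pi}{2\sqrt{2(G+C)}}=\frac{\pi}{4D}.
\]
Differentiating with respect to $C$ and $G$, and using
$y^6=y^2Q-2Gy^4-C^2y^2$, we find
\[
\int_0^\infty\frac{\{y^2,\;y^4,\;y^6\}}{Q^2}\,dy
=\frac{\pi}{32D^3}\Big\{\frac1C,\;1,\;4D^2+C\Big\}.
\]
Since $A+C=2D\Delta_*$, these combine to
\[
\int_0^\infty\frac{y^2(y^2+A)^2}{Q^2}\,dy
=\frac{\pi}{32D^3}\Big[4D^2+\frac{(A+C)^2}{C}\Big]
=\frac\pi{8D}\Big(1+\frac{\Delta_*^2}{k_*^2}\Big).
\]
Multiplying by $s^2k_*/2D$ gives $J(V)$, so Eq.~(\ref{eqcarl}) implies
Eq.~(\ref{eqsum}).

\medskip\noindent\emph{How sharp the bounds are.}
Both proofs also work when the background is a constant. On such a background
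consider a wave train with $\epsilon'=\sqrt2\,\sigma\cos(qx+\phi)$ for $0<x<\ell$
and $\epsilon'=0$ elsewhere, where $\phi$ is random and $q\ell\gg1$. As
$\sigma\to0$, Eq.~(\ref{eqab}) gives
\[
P_J\simeq2\alpha^2\sigma^2\Big|\int_0^\ell\cos(qx+\phi)\,e^{ikx}dx\Big|^2 .
\]
At $k=q$ this is $\frac12(\alpha\sigma\ell)^2$, whereas Eq.~(\ref{eqmono}) implies
$\langle P_J\rangle\le(\alpha\sigma\ell)^2$. Integrated over energies, $P_J$ tends
to $\pi\alpha^2\sigma^2\ell\,\delta(k-q)$ for large $\ell$. For $V\ll\Delta_*$ and
$q=2\Delta_*$ the left side of Eq.~(\ref{eqsum}) is then
$\pi s^2V^2\sigma^2\ell/16\Delta_*$, one half of the right side.

The same example explains the condition on $\Delta_*$. At $\Delta=cV$ the splitting
$k$ is stationary in energy. A wave with $q=sV$ therefore produces a peak of height
$\propto\ell^2$ and width $\propto\ell^{-1/2}$. Its area grows like $\ell^{3/2}$,
while $\int V'^2dx$ grows only like $\ell$.

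These results can be summarized as follows:

$\bullet$ At a given energy the effect of a fluctuation is limited by its
gradient. A resonant wave comes within a factor of two of this limit.

$\bullet$ Over a range of energies the limit is much stronger. No sum rule of the
form (\ref{eqsum}) can include the energy where $\Delta=cV$, which is about 12~MeV
at the solar centre.

\section{Heat Diffusion And Density Fluctuations Inside The Sun}

We now ask how large the gradient can be. Conduction removes mechanical energy
from a temperature fluctuation at the rate $K\langle|\nabla\delta T|^2\rangle/T$
per unit volume~\cite{ll}, where $K$ is the radiative conductivity. Viscous and
ohmic losses only add to this. Suppose that the mean power dissipated per unit
mass nowhere exceeds $\eta L_\odot/M_\odot=1.93\,\eta$~erg\,g$^{-1}$s$^{-1}$. Then
\begin{equation}
\frac{KT}{\rho}\Big\langle\Big|\nabla\frac{\delta T}{T}\Big|^2\Big\rangle
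\le\eta\,\frac{L_\odot}{M_\odot}.
\label{eqheat}
\end{equation}
The value $\eta=1$ is extreme: sustained throughout the radiative interior, it
would consume the whole solar luminosity.

The coefficient can be read off a solar model, since
$KT/\rho=L(r)/(4\pi r^2\rho\,|d\ln T/dr|)$. The model of Ref.~\cite{tc} gives about
$6$, $8$, $9$ and $14$ in units of $10^{20}$~erg\,cm$^2$g$^{-1}$s$^{-1}$ at
$r/R_\odot\approx0.02$, $0.09$, $0.2$ and $0.3$. We use the smallest of these
values.

Next we relate $\delta T$ to $\epsilon$. In the ionized interior the electron
density is $n_e=\chi p/k_BT$, where $p$ is the pressure,
$\chi\simeq2(1+X)/(3+5X)$ is the number of electrons per particle and $X$ is the
hydrogen fraction. Heat takes about a decade to diffuse across 100~km, so
waves on the relevant scales are nearly adiabatic. For sound waves this means
$\epsilon=\frac32\,\delta T/T$. Buoyancy and magneto-gravity waves are subsonic and
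stay in pressure balance. For them a radial displacement $\xi_r$ gives
$\delta T/T=-(\nabla_{\rm ad}-\nabla)\xi_r/H_p$ and
$\delta\ln\chi=\nabla_\chi\xi_r/H_p$. Here $H_p$ is the pressure scale height,
$\nabla=d\ln T/d\ln p$ and $\nabla_\chi=d\ln\chi/d\ln p$. Hence
\[
\epsilon=-\Lambda\,\frac{\delta T}{T},\qquad
\Lambda=1+\frac{\nabla_\chi}{\nabla_{\rm ad}-\nabla}.
\]
Near the centre standard models~\cite{bpb} have $\nabla_\chi\approx0.13$ and
$\nabla_{\rm ad}-\nabla\approx0.07$, so $\Lambda\approx3$. Outside the burning core
$\Lambda$ falls to 1.

Our hydrodynamic assumption is accordingly that the rms gradient of $\epsilon$ is
at most three times that of $\delta T/T$.\footnote{For waves as long as the scale
height, the variation of $\Lambda$ adds
$|\nabla\ln\Lambda|\langle\epsilon^2\rangle^{1/2}$ to the rms gradient. This
changes the rms value of $S$ by at most about $2\alpha_{\max}\ln3\approx0.8$ times
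the largest rms amplitude, and we neglect it.} With Eq.~(\ref{eqheat}) it gives
\begin{equation}
\langle\epsilon'^2\rangle^{1/2}\le\sigma\equiv
1.7\times10^{-5}\sqrt\eta\ \,{\rm km}^{-1}.
\label{eqsigma}
\end{equation}
A different factor $\Lambda$ would replace $\eta$ by $\eta\Lambda^2/9$ in all that
follows. Only line integrals of $\sigma$ and $\sigma^2$ will enter, so thin layers
of strong heating count in proportion to their thickness.

The candidates proposed so far lie at very different values of $\eta$. The most
energetic $g$-modes of Refs.~\cite{talk,bbm} carry $10^{37}$~erg, and modes of low
order and degree have damping times near $10^6$ years~\cite{kqb}. Spread over a
tenth of the solar mass, such a mode has $\eta\sim10^{-9}$. By contrast,
fluctuations with $\xi=3\%$ and $L_0=100$~km have gradients of order $\xi/L_0$ and
need $\eta\approx300$. This includes the magneto-gravity spikes of
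Refs.~\cite{probe,mg}, whose profiles were computed without heat conduction.

White noise is also expensive. If its spectrum is flat up to a wavenumber $q$, then
$\langle\epsilon'^2\rangle\ge2\xi^2L_0q^3/3\pi$. Take the cutoff as low as
$q=0.04$~km$^{-1}$, the splitting $k$ of $^8$B neutrinos in the core. Even then the
projected sensitivity of Ref.~\cite{sss} corresponds to $\eta\approx45$.

Static layers of composition carry no temperature signal and escape
Eq.~(\ref{eqsigma}), but Eq.~(\ref{eqmono}) still applies to them. If they are
stably stratified, $X$ rises monotonically from about $0.34$ to $0.70$, and
$\ln\chi$ has total variation at most $0.18$ along any chord. This contributes less
than $0.07$ to $S$, which corresponds to a shift in $P_e$ of about
$2\times10^{-3}$.

\section{Results And Conclusions}

We take $\delta m^2=7.5\times10^{-5}$~eV$^2$ and $\sin^2\theta_V=0.31$~\cite{juno}.
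Then $c=0.38$, $s=0.925$, $\alpha_{\max}=0.373$ and
$\Delta=0.190\,({\rm MeV}/E)$~km$^{-1}$. The remaining inputs are these:

$\bullet$ The background is the usual exponential fit~\cite{bpb}, capped at the
central density. That is, $V_0=0.0387$~km$^{-1}$ for $r<0.9h$, falling like
$e^{-r/h}$ beyond, with $h=6.6\times10^4$~km and the corner rounded off. On any
chord $|u_0'|\le1/h$ and $\int|u_0''|dx\le2/h$.

$\bullet$ The fluctuations satisfy Eq.~(\ref{eqsigma}) and $|\epsilon|\le0.1$, and
are otherwise arbitrary. Thus $V\le V_+(r)$, where $V_+\propto V_0$ has central
value $V_{\max}=0.043$~km$^{-1}$. As in earlier work we ignore additional structure
in the convective zone, where $V_0$ is below $2\times10^{-3}$ of its central value.

$\bullet$ On each chord the source $f$ is fixed and symmetric about the midpoint
$x=0$. It satisfies $\int|f'|dx\le4\times10^{-5}$~km$^{-1}$, which holds for a
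Gaussian of width $0.03R_\odot$, typical of the narrow $^8$B source.

Consider first a single energy $E\le15$~MeV, for which $1/kh\le1.3\times10^{-3}$.
Let $\bar\alpha(r)$ be the maximum of $\alpha$ over $V\le V_+(r)$. It is
nonincreasing in $r$ and largest at 15~MeV. There it equals $\alpha_{\max}$ until
$V_+=\Delta$, where $\theta_m=\pi/4+\theta_V/2$. Therefore
\[
\int_0^\infty\bar\alpha\,dr\le h\Big[\alpha_{\max}
\Big(0.9+\ln\frac{V_{\max}}{\Delta}\Big)+\frac\pi4-\frac{\theta_V}2\Big]_{15\,\rm MeV}
\le1.3\,h .
\]
Since $r\ge|x|$, the integral of $\alpha$ over any full chord is at most $2.6h$. It
follows that $B\le1.3\times10^{-3}\,(3\alpha_{\max}+5.2/s)\le0.009$.

Minkowski's inequality gives
\[
\langle S^2\rangle^{1/2}\le\bar S(x_0)\equiv
1.003\,\sigma\int_{x_0}^\infty\bar\alpha(|x|)\,dx,\qquad
\bar S(x_0)+\bar S(-x_0)\le2.93\sqrt\eta .
\]
As $f$ is even, $\int f\bar S^2dx\le\frac12(2.93)^2\eta$. Equation~(\ref{eqmono})
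then yields
\begin{equation}
\langle P_J\rangle^{1/2}\le2.93\sqrt\eta+0.009,\qquad
\int f\langle P_J\rangle\,dx\le(2.08\sqrt\eta+0.009)^2 .
\label{eqPJ}
\end{equation}
For the second term of Eq.~(\ref{eqparke}) we use $\sin2\theta_m/k=s\Delta/k^2$ and
Eq.~(\ref{eqlog}):
\begin{align}
\int\Big\langle\Big|\Big(\frac{f\sin2\theta_m}{k}\Big)'\Big|^2\Big\rangle^{1/2}dx
&\le\frac1{s\Delta}\Big[\int|f'|dx+\Big(1+\frac1s\Big)\Big(\frac1h+\sigma\Big)\Big]
\nonumber\\
&\le(4.1+2.1\sqrt\eta)\times10^{-4}\,\frac{E}{\rm MeV}.
\label{eqint}
\end{align}
We insert Eqs.~(\ref{eqPJ}) and (\ref{eqint}) into Eq.~(\ref{eqparke}), apply the
Cauchy--Schwarz inequality and add Eq.~(\ref{eqlocal}). This gives our first
result,
\begin{equation}
\boxed{\;|\langle P_e\rangle-P_{\rm MSW}|\le
0.38\,(2.1\sqrt\eta+0.014)^2+0.16\,\epsilon_f^2\;}
\label{eqres1}
\end{equation}
for every $E\le15$~MeV. It holds on each chord and so also for the whole source.
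The last term is at most $1.6\times10^{-3}$, and is $1.6\times10^{-5}$ for an
amplitude of one percent. The first term is $2.5\times10^{-3}$ at $\eta=10^{-3}$
and reaches $0.01$ only at $\eta\approx5\times10^{-3}$.

For stronger heating we turn to the sum rule, with $\Delta_*=0.031$~km$^{-1}$. The
function $J(V)$ is increasing. Indeed $k_*/D^2$ increases with $V$, and so does
$1/k_*D^2$, because $\partial_V\ln(k_*D^2)\le1/(2s\Delta_*)-2c/\Delta_*<0$. Hence
$J\le J(V_{\max})\le51$~km. We also have
$\langle V'^2\rangle\le V_+^2(u_0'^2+\sigma^2)$. Averaging over an even source
leaves the integral over half a chord, where
\[
\int_0^\infty V_+^2\,(u_0'^2+\sigma^2)\,dx\le
V_{\max}^2\Big(\frac1{2h}+1.4\,h\sigma^2\Big).
\]
The average of the right side of Eq.~(\ref{eqsum}) is thus at most
$1.43\times10^{-6}\,(0.5+1.77\eta)$~km$^{-2}$.

Let $E_5=5$~MeV, corresponding to $\Delta_5=0.038$~km$^{-1}$. For $E\le E_5$,
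\[
\frac{|dE|}{E_5}=\frac{\Delta_5\,d\Delta}{\Delta^2}
\le\frac{(\Delta-\Delta_*)\,d\Delta}{\Delta_5(\Delta_5-\Delta_*)} .
\]
Since $P_J\le-\ln(1-P_J)$, the mean of $\int f\langle P_J\rangle dx$ over these
energies is at most $(2.7+9.51\eta)\times10^{-3}$. In this range
$c|\cos2\theta_m|\le0.24$. We bound the second term of Eq.~(\ref{eqparke}) using
Eq.~(\ref{eqint}), $\sqrt{P_J(1-P_J)}\le\frac12$ and
$\sqrt\eta\le\frac12(1+\eta)$. This gives our second result,
\begin{equation}
\boxed{\;\frac1{E_5}\int_0^{E_5}|\langle P_e\rangle-P_{\rm MSW}|\,dE\le
(0.9+2.4\,\eta)\times10^{-3}+0.16\,\epsilon_f^2\;}
\label{eqres2}
\end{equation}
At $\eta=1$ the first term is $3.3\times10^{-3}$. The estimate weakens by about an
order of magnitude if the window is extended to 7~MeV. At higher energies, and for
neutrino lines, one must use Eq.~(\ref{eqres1}).

The inequalities of section 3 are exact for two flavors. The numbers in
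Eqs.~(\ref{eqres1}) and (\ref{eqres2}) also depend on the model profile and on the
approximate solar inputs and hydrodynamic assumption behind Eq.~(\ref{eqsigma}).
The usual three-flavor reduction multiplies $V$ by $\cos^2\theta_{13}$ and the
shift by $\cos^4\theta_{13}$, which only lowers the bounds, but we have not bounded
the corrections to that reduction. Changes in the nuclear reaction rates are not
included.

Within this setting the earlier picture is strengthened in three ways:

$\bullet$ The null result of Refs.~\cite{talk,bbm} no longer depends on the waves
being long, or on a choice of modes and statistics. It holds at the measured large
mixing angle for every fluctuation field with $\eta\lesssim10^{-3}$, even one tuned
to parametric resonance.

$\bullet$ The short-scale fluctuations to which neutrino data are sensitive cannot
be sustained. Even $\eta=1$ requires $\xi\lesssim0.17\%$ at $L_0=100$~km and
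$\xi^2L_0\lesssim2$~cm for white noise. These values are about 20 and 45 times
below the limit of Ref.~\cite{probe} and the projection of Ref.~\cite{sss}.

$\bullet$ Below 5~MeV, where the survival probability rises towards its vacuum
value, waves dissipating the entire solar luminosity evenly by mass would still
change it by less than half a percentage point on average.

A percent-level distortion of the low-energy spectrum, should one be found, could
therefore not be attributed to waves in the solar interior.

\end{document}
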